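\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rt}{\mathrm{t}}
\newcommand{\goes}[1]{\xrightarrow{\,#1\,}}
\newcommand{\spar}[1]{\mathbin{\|_{#1}}}
\newcommand{\Rn}{\mathcal{R}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\FT}{\mathit{FT}^{*}}
\newcommand{\RFT}{\mathit{FT}^{r*}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\pre}{\sqsubseteq^{*}_{FT}}
\newcommand{\rpre}{\sqsubseteq^{r*}_{FT}}
\newcommand{\eqv}{\equiv^{*}_{FT}}
\newcommand{\reqv}{\equiv^{r*}_{FT}}
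\newcommand{\st}{\textsc{stab}}
\newcommand{\pst}{\textsc{poststab}}
\newcommand{\safe}{\mathit{safety}(b)}
\newcommand{\CCSP}{CCSP$_\rt$}
\newcommand{\CCSPg}{CCSP$^g_\rt$}
\newcommand{\refuses}{\text{ refuses }}

\title{Failure Trace Semantics with Time-outs:\\
A Short Proof of Full Abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek showed that in a process algebra with time-outs the congruence
closure of trace equivalence is partial failure trace equivalence, rooted when
the language has unrestricted choice. This paper gives a short proof of that
theorem and of its version for preorders. A characterisation by may testing is
established first, through a single decomposition of experiments. The
congruence properties then follow by moving operators from the process into
the test.
\end{abstract}

\noindent{\small\emph{Key words and phrases:} process algebra, time-outs,
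failure trace semantics, may testing, full abstraction, safety properties.}

\section{Motivation}

\subsection{Time-outs and failure traces}

A time-out transition can be taken only when nothing else is about to happen.
A context with time-outs can therefore notice that its argument refuses a set
of actions, and report this by a visible action. In \cite{vG21} van Glabbeek
determined exactly how much such contexts can see. For his process algebra
\CCSP, the coarsest precongruence that respects safety properties is the rooted
partial failure trace preorder. When choice is guarded the root condition
disappears, and the resulting preorder is the converse of the may-testing
preorder.

Most of the work in that proof, the only one I know of, goes into the
congruence properties. The failure traces of a parallel composition, an
abstraction and a renaming are each computed from those of the arguments. This
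calls for valid decompositions of traces, a closure operator, a notion of
surviving abstraction, and a constrained inverse of renaming. All three
computations are then extended to rooted traces, so that six propositions are
needed. A further induction analyses the distinguishing tests.

\subsection{Moving contexts into tests}

Here I prove the same theorem without any of these computations. I assign to
each test a set of failure traces that it \emph{accepts}, and show that a
process may pass a test iff it has a failure trace accepted by that test
(Proposition~\ref{pr:decomposition}). This is the one place where the time-outs
of two parties have to be interleaved. It is an easy place to do so: a process
and a test together form a closed system, so there is no third party whose
offers need to be shared out.

Little then remains to be done. The distinguishing tests are verified by
listing what they accept. Testing $P\spar{S}R$, $\tau_I(P)$ or $\Rn(P)$ is the
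same as applying another test to $P$, which makes failure trace inclusion a
precongruence for these operators. The rooted case reduces to the unrooted one,
because a fresh summand can be pushed through each of the three operators.

\subsection{Origin of the ideas}

The definitions and the theorem are from \cite{vG21}. So are
Lemma~\ref{lem:basic}(c), the tests $T_\sigma$ (up to one small change), and
the use of the context $\_+f$ with the distinguishing traces of
Proposition~\ref{pr:root}. Everything I need from that paper is proved below.

Splitting an experiment into a trace of the process and one of the test is the
standard method of testing theory \cite{DH84,He88}. Tests that detect refusals
go back to Phillips \cite{Ph87} and Langerak \cite{La90}, and timed versions
appear in \cite{HR95,Sch95}. Bernardi, Zhang and Ribeiro \cite{BZR26} show that
with maximal progress the method fails for plain timed traces. Shifting a
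context to the side of the observer is a classical idea as well; Larsen and
Xinxin \cite{LX90} develop it for modal formulas. Characterising a rooted
congruence by a fresh summand follows Milner \cite{Mi89}. My contribution is
the acceptance rules of Table~\ref{tab:acc}, and the derivation of the whole
theorem along these lines.

\section{The process algebra \CCSP}

Fix a countably infinite alphabet $A$ of visible actions, and let
$\Act:=A\uplus\{\tau,\rt\}$, where $\tau$ is hidden and $\rt$ is the time-out.
The expressions of \CCSP{} are
\[
E ::= 0 \mid \alpha.E \mid E+E \mid E\spar{S}E \mid \tau_I(E) \mid \Rn(E)
      \mid Z \mid \langle Z|\RS\rangle .
\]
Here $\alpha\in\Act$, $S,I\subseteq A$, and $\Rn\subseteq A\times A$ relates
each action to finitely many actions. Furthermore $Z$ is a variable, and $\RS$
is a set of equations $Y=\RS_Y$ for distinct variables $Y$, among them $Z$. The
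\CCSP{} processes are the closed expressions. Table~\ref{tab:sos} gives their
transitions; $\langle\RS_Z|\RS\rangle$ is $\RS_Z$ with $\langle Y|\RS\rangle$
in place of each variable $Y$ defined by $\RS$. I write $\alpha$ for
$\alpha.0$, and call $\spar{S}$, $\tau_I$ and $\Rn$ the \emph{static}
operators.

\begin{table}[ht]
\caption{Operational semantics of \CCSP}\label{tab:sos}
\[
\boxed{\begin{gathered}
\alpha.x\goes{\alpha}x \qquad
\frac{x\goes{\alpha}x'}{x+y\goes{\alpha}x'} \qquad
\frac{y\goes{\alpha}y'}{x+y\goes{\alpha}y'} \qquad
\frac{\langle\RS_Z|\RS\rangle\goes{\alpha}y}
     {\langle Z|\RS\rangle\goes{\alpha}y}\\[1ex]
\frac{x\goes{\alpha}x'}{x\spar{S}y\goes{\alpha}x'\spar{S}y}\,(\alpha\notin S)
\quad
\frac{x\goes{a}x'\quad y\goes{a}y'}{x\spar{S}y\goes{a}x'\spar{S}y'}\,(a\in S)
\quad
\frac{y\goes{\alpha}y'}{x\spar{S}y\goes{\alpha}x\spar{S}y'}\,(\alpha\notin S)
\\[1ex]
\frac{x\goes{\alpha}x'}{\tau_I(x)\goes{\alpha}\tau_I(x')}\,(\alpha\notin I)
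\qquad
\frac{x\goes{a}x'}{\tau_I(x)\goes{\tau}\tau_I(x')}\,(a\in I)\\[1ex]
\frac{x\goes{\alpha}x'}{\Rn(x)\goes{\beta}\Rn(x')}\,
\bigl(\alpha=\beta\in\{\tau,\rt\}\text{ or }(\alpha,\beta)\in\Rn\bigr)
\end{gathered}}
\]
\end{table}

A countable sum $\sum_{j\in J}P_j$ has exactly the transitions of its summands.
In \CCSP{} an infinite sum is written by means of the equations
$Z_j=P_j+Z_{j+1}$. The language \CCSPg{} has, instead of $+$, an operator for
each countable \emph{guarded} sum $\sum_{j\in J}\alpha_j.\_$\,. A preorder is a
\emph{precongruence} for an operator if the operator is monotone for it, with
all arguments allowed to vary at once. As in \cite{vG21}, processes may contain
arbitrary recursion, but recursion does not count as an operator.

The operators make sense on arbitrary labelled transition systems (LTSs). Until
Section~\ref{sec:coarsest}, a \emph{process} (over $A$) is therefore any state
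of any LTS with labels in $\Act$. All results apply equally to an alphabet with
one more action. I write $\sim$ for strong bisimilarity: the largest symmetric
relation such that $P\sim Q$ and $P\goes{\alpha}P'$ imply $Q\goes{\alpha}Q'$
for some $Q'$ with $P'\sim Q'$.

\section{Partial failure trace semantics}

A state is \emph{stable} if it has no $\tau$-transition. It \emph{refuses}
$X\subseteq A$ if it is stable and has no transition with a label in $X$. A
(partial) \emph{failure trace} is an element of $(A\cup\Pow(A))^*\top$, where
$\top$ is an end marker. It \emph{starts in} $X$ if its first symbol is an
action belonging to $X$. Table~\ref{tab:ft} defines the set $\FT(P)$ of failure
traces of $P$ inductively. Each rule has at most one premise about $\FT$, so a
derivation is a finite sequence of rule applications.

\begin{table}[ht]
\caption{The failure traces of a process}\label{tab:ft}
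\[
\boxed{\begin{array}{l@{\quad}l@{\quad\text{if}\quad}l}
\text{(F1)} & \multicolumn{2}{@{}l}{\top\in\FT(P)}\\
\text{(F2)} & a\rho\in\FT(P) & P\goes{a}P',\ \rho\in\FT(P')\\
\text{(F3)} & \rho\in\FT(P) & P\goes{\tau}P',\ \rho\in\FT(P')\\
\text{(F4)} & X\rho\in\FT(P) & P\refuses X,\ \rho\in\FT(P)\\
\text{(F5)} & X\rho\in\FT(P) & P\refuses X,\ P\goes{\rt}P',\ X\rho\in\FT(P')\\
\text{(F6)} & Xa\rho\in\FT(P) &
   P\refuses X,\ P\goes{\rt}P',\ a\rho\in\FT(P'),\ a\in X
\end{array}}
\]
\end{table}

\begin{definition}\label{df:preorders}
The set $\RFT(P)$ of \emph{rooted} failure traces consists of the elements of
$\FT(P)$, together with
\begin{itemize}\itemsep0pt
\item the symbol $\st$, if $P$ is stable;
\item the symbol $\pst$, if $P$ is unstable and $\emptyset\top\in\FT(P)$;
\item $\rt X\rho$, if $P$ refuses $X$ and $P\goes{\rt}P'$ for some $P'$ with
      $X\rho\in\FT(P')$.
\end{itemize}
Write $P\pre Q$ if $\FT(P)\supseteq\FT(Q)$, and $P\rpre Q$ if
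$\RFT(P)\supseteq\RFT(Q)$. The kernels of these preorders are $\eqv$ and
$\reqv$.
\end{definition}

\noindent
Clearly $P\rpre Q$ implies $P\pre Q$. The following facts are all that is
needed about these definitions.

\begin{lemma}\label{lem:basic}
Let $P$ and $Q$ be processes over $A$.
\begin{enumerate}\itemsep0pt
\item[(a)] If $P$ refuses $X$, then no element of $\FT(P)$ starts in $X$.
\item[(b)] If $X\rho\in\FT(P)$ then $\emptyset\top\in\FT(P)$. If in addition
  $P$ is stable, then $P$ refuses $X$.
\item[(c)] $\sigma X\rho\in\FT(P)$ iff $\sigma XX\rho\in\FT(P)$.
\item[(d)] If $P\sim Q$ then $\FT(P)=\FT(Q)$.
\item[(e)] Enlarge the alphabet by an action $f\notin A$. Then $\RFT(P)$
  consists of those sequences in which $f$ does not occur as an action, and
  which yield an element of the original $\RFT(P)$ when $f$ is deleted from all
  sets. In particular, $\pre$ and $\rpre$ are unchanged on processes over $A$.
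\end{enumerate}
\end{lemma}

\begin{proof}
(a) For stable $P$, a trace $a\rho$ can only come from (F2).

(b) A derivation of $X\rho$ ends with one of (F4)--(F6), applied to a state
that refuses $X$, followed by zero or more applications of (F3). That state has
the trace $\emptyset\top$ by (F1) and (F4), and hence so has $P$. If $P$ is
stable, that state is $P$ itself.

(c) In each direction use induction on the given derivation. If the last rule
is (F3) or (F5), or if $\sigma$ is nonempty, the premise still contains the
indicated $X$ or $XX$; apply the induction hypothesis and then the same rule.
Otherwise $\sigma$ is empty and the last rule is (F4) or (F6). For
``$\Rightarrow$'', $P$ then refuses $X$, and (F4) turns $X\rho$ into $XX\rho$.
For ``$\Leftarrow$'', the rule cannot be (F6), and the premise of (F4) is
$X\rho\in\FT(P)$.

(d) Bisimilar states refuse the same sets and match each other's transitions,
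so any derivation for one can be copied for the other.

(e) An action enters a trace only if a reachable state performs it. A set $X$
is consulted only to ask whether a reachable state refuses $X$, or whether an
action of the trace lies in $X$. Neither answer depends on whether $f\in X$.
\end{proof}

\section{May testing}

A \emph{test} $T$ is a state of an LTS with labels in $\Act\uplus\{\omega\}$.
It is \emph{successful} if it has an $\omega$-transition. Let $\I(T)$ be the
set of actions $a\in A$ for which $T$ has an $a$-transition.

\begin{definition}\label{df:may}
The \emph{experiment} $T\bowtie P$ is $\tau_A(T\spar{A}P)$, a process over
$A\uplus\{\omega\}$. The process $P$ \emph{may pass} $T$ if some failure trace
of $T\bowtie P$ contains the action $\omega$.
\end{definition}

\noindent
In an experiment, the actions $\tau$, $\rt$ and $\omega$ are performed by one
party alone, while an action $a\in A$ is performed by both and appears as
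$\tau$. Consequently
\begin{equation}\label{eq:stable}
T\bowtie P\text{ is stable}
\quad\Leftrightarrow\quad
T\text{ is stable and }P\refuses\I(T).
\end{equation}
A \emph{successful run} is a finite path of $\tau$- and $\rt$-transitions
between experiments, in which each $\rt$-transition leaves a stable state, and
whose last state has a successful test.

\begin{lemma}\label{lem:run}
$P$ may pass $T$ iff $T\bowtie P$ has a successful run.
\end{lemma}

\begin{proof}
``$\Rightarrow$'': Follow the derivation of a trace containing $\omega$
backwards from its conclusion, until (F2) is met. The transitions used on the
way form a successful run.

``$\Leftarrow$'': On a shortest successful run only the last state has an
$\omega$-transition, so the source of each $\rt$-transition refuses
$\{\omega\}$. The last state has the trace $\omega\top$. Working backwards with
(F3), (F5) and (F6), each state of the run has the trace $\omega\top$ or
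$\{\omega\}\omega\top$.
\end{proof}

\subsection*{The failure traces accepted by a test}

Table~\ref{tab:acc} inductively defines the set $\Acc(T)$ of failure traces
\emph{accepted} by $T$. A set $X$ in such a trace records what the test offers
while both parties wait. In (T4) the wait is ended by a time-out of the test.
In (T5) it is ended by a time-out of the process, which then takes up one of
the offers.

\begin{table}[ht]
\caption{The failure traces accepted by a test}\label{tab:acc}
\[
\boxed{\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
\text{(T1)} & \top\in\Acc(T) & \text{if} & T\text{ is successful}\\
\text{(T2)} & a\rho\in\Acc(T) & \text{if} &
   T\goes{a}T',\ a\in A,\ \rho\in\Acc(T')\\
\text{(T3)} & \rho\in\Acc(T) & \text{if} & T\goes{\tau}T',\ \rho\in\Acc(T')\\
\text{(T4)} & X\rho\in\Acc(T) & \text{if} &
   T\text{ is stable},\ X=\I(T),\ T\goes{\rt}T',\ \rho\in\Acc(T'),\\
 & & & \rho\text{ does not start in }X\\
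\text{(T5)} & X\rho\in\Acc(T) & \text{if} &
   T\text{ is stable},\ X=\I(T),\ \rho\in\Acc(T),\ \rho\text{ starts in }X
\end{array}}
\]
\end{table}

\begin{proposition}\label{pr:decomposition}
$P$ may pass $T$ iff $\FT(P)\cap\Acc(T)\neq\emptyset$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:run} I may reason about successful runs.

``$\Rightarrow$'': Use induction on the length of the run. If it is $0$, then
$\top$ lies in both sets. Otherwise let the first step lead to $T'\bowtie P'$,
and take $\rho\in\FT(P')\cap\Acc(T')$ by induction. If that step is a $\tau$ of
one party, $\rho$ lies in $\FT(P)\cap\Acc(T)$, by (F3) or (T3). If it is a
synchronisation on $a$, then $a\rho$ does, by (F2) and (T2). If it is a
time-out, then by \eqref{eq:stable} $T$ is stable and $P$ refuses $X:=\I(T)$,
and there are two cases.
\begin{itemize}
\item The test times out, so $P'=P$. By Lemma~\ref{lem:basic}(a), $\rho$ does
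  not start in $X$. Hence $X\rho$ lies in both sets, by (F4) and (T4).
\item The process times out, so $T'=T$. Being accepted by the stable test $T$,
  the trace $\rho$ is $\top$, or has first symbol $X$, or starts in $X$. In the
  first two cases $\rho\in\FT(P)$, by (F1) or (F5). In the third, $X\rho$ lies
  in both sets, by (F6) and (T5).
\end{itemize}

``$\Leftarrow$'': Let $\sigma\in\FT(P)\cap\Acc(T)$, and use induction on the
total length of the two derivations. I show that either $T$ is successful, or a
run can take a first step to an experiment for which the induction hypothesis
applies. If one of the derivations ends with (F3) or (T3), take that
$\tau$-step and keep $\sigma$. Assume that neither does.
\begin{itemize}
\item Let $\sigma=\top$. Then (T1) was used, so $T$ is successful.
\item Let $\sigma=a\rho$. Then (F2) and (T2) were used. Synchronise on $a$ and
  continue with $\rho$.
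\item Let $\sigma=X\rho$. Then $T$ is stable and $P$ refuses $X=\I(T)$, so by
  \eqref{eq:stable} either party may time out.
  If (F5) was used, let the process time out and keep $\sigma$.
  If (F6) was used, $\rho$ starts in $X$, so the rule for the test was (T5);
  let the process time out and continue with $\rho$.
  If (F4) was used, $\rho$ does not start in $X$, by
  Lemma~\ref{lem:basic}(a), so the rule for the test was (T4);
  let the test time out and continue with $\rho$.\qedhere
\end{itemize}
\end{proof}

\noindent
The last condition in (T4) is essential.

\begin{example}
Without it, $T:=a+\rt.(\tau+a.\omega)$ would accept $\{a\}a\top$, which is a
failure trace of $P:=\rt.a$. But $P$ cannot pass $T$. If $P$ times out first,
the test is forced into its summand $a$. If $T$ times out first, it is forced
to take its $\tau$.
\end{example}

\subsection*{A test for each failure trace}

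Abbreviate $\sum_{c\in X}c.0$ by $\Sigma X$, and define\footnote{In \cite{vG21}
the test for $\top$ performs a time-out before reporting success. I omit this
time-out, since $\langle Z|Z=\tau.Z\rangle$ would prevent it for ever, although
that process has the failure trace $\top$.}
\[
\begin{array}{l@{\;:=\;}l@{\qquad}l@{\;:=\;}l@{\quad}l}
T_\top & \omega &
T_{X\rho} & \Sigma X+\rt.T_\rho & \text{if $\rho$ does not start in $X$,}\\
T_{a\rho} & \tau+a.T_\rho &
T_{Xa\rho} & \Sigma X+\rt.(\Sigma X+a.T_\rho) & \text{if $a\in X$.}
\end{array}
\]
These are processes of both \CCSP{} and \CCSPg{}, over the alphabet
$A\uplus\{\omega\}$.

\begin{proposition}\label{pr:tests}
$P$ may pass $T_\sigma$ iff $\sigma\in\FT(P)$.
\end{proposition}

\begin{proof}
Obtain $\sigma^\dagger$ from $\sigma$ by doubling each occurrence of a set that
is directly followed by one of its elements. By
Proposition~\ref{pr:decomposition} and Lemma~\ref{lem:basic}(c) it is enough to
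show that $\Acc(T_\sigma)=\{\sigma^\dagger\}$. I use induction on the length of
$\sigma$, noting that $\Acc(0)=\emptyset$ and that $\sigma^\dagger$ has the
same first symbol as $\sigma$.

The test $T_\top$ accepts $\top$ only. The test $T_{a\rho}$ is unstable, and
accepts $a\rho^\dagger$ only. For a test $\Sigma X+\rt.U$, rule (T2) yields
nothing, and hence neither does (T5). So by (T4) it accepts exactly the traces
$X\eta$ for which $\eta\in\Acc(U)$ does not start in $X$. If $U=T_\rho$, where
$\rho$ does not start in $X$, this gives $X\rho^\dagger$. If
$U=\Sigma X+a.T_\rho$ with $a\in X$, then
$\Acc(U)=\{a\rho^\dagger,Xa\rho^\dagger\}$ by (T2) and (T5), and this gives
$XXa\rho^\dagger$.
\end{proof}

\begin{theorem}\label{thm:may}
$P\pre Q$ iff $P$ may pass each test that $Q$ may pass. This remains true when
only \CCSP{} processes, or only \CCSPg{} processes, are admitted as tests.
\end{theorem}

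\begin{proof}
``$\Rightarrow$'' is immediate from Proposition~\ref{pr:decomposition}, and
``$\Leftarrow$'' from Proposition~\ref{pr:tests}.
\end{proof}

\section{Congruence properties}

\begin{theorem}\label{thm:static}
$\pre$ is a precongruence for the static operators.
\end{theorem}

\begin{proof}
Given a test $T$, Table~\ref{tab:move} defines tests $T^{S,R}$ (for a process
$R$), $T^I$ and $T^{\Rn}$. I claim that the following correspondences between
states are isomorphisms of LTSs:
\[
T\bowtie(P\spar{S}R)\;\cong\;T^{S,R}\bowtie P,\qquad
T\bowtie\tau_I(P)\;\cong\;T^I\bowtie P,\qquad
T\bowtie\Rn(P)\;\cong\;T^{\Rn}\bowtie P.
\]
Indeed, on both sides each of $T$, $P$ and (in the first case) $R$ performs its
$\tau$- and $\rt$-transitions alone, and $T$ performs its $\omega$-transitions
alone. All other transitions are labelled $\tau$, and on both sides they arise
as follows.
\begin{itemize}\itemsep0pt
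\item For $\spar{S}$: all of $T$, $P$ and $R$ perform some $a\in S$, or $T$ and
  exactly one of $P$ and $R$ perform some $a\in A\setminus S$.
\item For $\tau_I$: $P$ alone performs some $a\in I$, or $T$ and $P$ both
  perform some $a\in A\setminus I$.
\item For $\Rn$: $P$ performs $a$ and $T$ performs $c$, for some $(a,c)\in\Rn$.
\end{itemize}
Now let $P\pre Q$, and suppose that $Q\spar{S}R$ may pass $T$. Then $Q$ may
pass $T^{S,R}$. By Theorem~\ref{thm:may} so may $P$, and thus $P\spar{S}R$ may
pass $T$. By Theorem~\ref{thm:may} again, $P\spar{S}R\pre Q\spar{S}R$. The same
argument applies to $\tau_I$ and $\Rn$. The right argument of $\spar{S}$ is
handled by symmetry, and both arguments together by transitivity.
\end{proof}

\begin{table}[ht]
\caption{Moving a static operator into the test}\label{tab:move}
\[
\boxed{\begin{gathered}
\frac{T\goes{\alpha}U}{T^{S,R}\goes{\alpha}U^{S,R}}\,(\alpha\notin S)\qquad
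\frac{R\goes{\alpha}R'}{T^{S,R}\goes{\alpha}T^{S,R'}}\,
  (\alpha\in\{\tau,\rt\})\\[1ex]
\frac{T\goes{a}U\quad R\goes{a}R'}{T^{S,R}\goes{a}U^{S,R'}}\,(a\in S)\qquad
\frac{T\goes{a}U\quad R\goes{a}R'}{T^{S,R}\goes{\tau}U^{S,R'}}\,
  (a\in A\setminus S)\\[1ex]
\frac{T\goes{\alpha}U}{T^I\goes{\alpha}U^I}\,(\alpha\notin I)\qquad
T^I\goes{a}T^I\ \ (a\in I)\\[1ex]
\frac{T\goes{\beta}U}{T^{\Rn}\goes{\alpha}U^{\Rn}}\,
\bigl(\alpha=\beta\in\{\tau,\rt,\omega\}\text{ or }(\alpha,\beta)\in\Rn\bigr)
\end{gathered}}
\]
\end{table}

\begin{theorem}\label{thm:guarded}
$\pre$ is a precongruence for guarded sums.
\end{theorem}

\begin{proof}
Let $P=\sum_j\alpha_j.P_j$ and $Q=\sum_j\alpha_j.Q_j$, with $P_j\pre Q_j$ for
all $j$. Then $P$ and $Q$ refuse the same sets. Use induction on the derivation
of $\sigma\in\FT(Q)$. A premise about $\FT(Q_j)$ carries over to $P_j$ by
assumption, and one about $\FT(Q)$ carries over to $P$ by induction. So the
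same last rule yields $\sigma\in\FT(P)$.
\end{proof}

\subsection*{The rooted preorder}

\begin{lemma}\label{lem:choice}
If $P_j\rpre Q_j$ for all $j\in J$, then
$\sum_{j\in J}P_j\pre\sum_{j\in J}Q_j$.
\end{lemma}

\begin{proof}
Call the sums $P$ and $Q$. By induction on the derivation of $\sigma\in\FT(Q)$
I show that $\sigma\in\FT(P)$. The case $\sigma=\top$ is trivial, so let
$\sigma\neq\top$.

Suppose that the last rule is (F2) or (F3). Its transition stems from some
$Q_j$, so $\sigma\in\FT(Q_j)\subseteq\FT(P_j)$. If $\sigma$ begins with an
action, its derivation for $P_j$ ends with (F2) or (F3). If it begins with a
set, then $Q_j$ is unstable, and Lemma~\ref{lem:basic}(b) gives
$\pst\in\RFT(Q_j)\subseteq\RFT(P_j)$. So $P_j$ is unstable, and the derivation
for $P_j$ ends with (F3). Either way, that last rule also applies to $P$.

Otherwise $\sigma=X\rho$ and $Q$ refuses $X$. Every $Q_j$ then has the rooted
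traces $\st$ and $X\top$, and hence so has every $P_j$. By
Lemma~\ref{lem:basic}(b) every $P_j$ refuses $X$, and thus $P$ refuses $X$.
\begin{itemize}\itemsep0pt
\item If the last rule is (F4), apply the induction hypothesis and (F4).
\item If it is (F5), then $\rt\sigma\in\RFT(Q_j)\subseteq\RFT(P_j)$ for some
  $j$, so (F5) applies to $P$.
\item If it is (F6), then $\sigma\in\FT(Q_j)\subseteq\FT(P_j)$ for some $j$,
  and $\rho$ starts in $X$. By Lemma~\ref{lem:basic}(a) the derivation for
  $P_j$ ends with (F5) or (F6), and that rule also applies to $P$.\qedhere
\end{itemize}
\end{proof}

\noindent
From here on $f$ is an action outside $A$, and processes in which it occurs are
taken over the alphabet $A\uplus\{f\}$. By Lemma~\ref{lem:basic}(e) this does
not affect the preorders on processes over $A$.

\begin{proposition}\label{pr:root}
For processes $P$ and $Q$ over $A$, one has $P\rpre Q$ iff $P+f\pre Q+f$.
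\end{proposition}

\begin{proof}
``$\Rightarrow$'' is an instance of Lemma~\ref{lem:choice}.

``$\Leftarrow$'': Let $R$ be a process over $A$, and let $\sigma$ and $X\rho$
be failure traces over $A$. Write $X^+:=X\cup\{f\}$. I claim that
\begin{align}
\sigma\in\FT(R) &\;\Leftrightarrow\; \sigma\in\FT(R+f),\label{eq:r1}\\
\st\in\RFT(R) &\;\Leftrightarrow\; \emptyset f\top\in\FT(R+f),\label{eq:r2}\\
\pst\in\RFT(R) &\;\Leftrightarrow\; \{f\}\top\in\FT(R+f),\label{eq:r3}\\
\rt X\rho\in\RFT(R) &\;\Leftrightarrow\;
   \emptyset f\top\in\FT(R+f)\text{ and }XX^+\rho\in\FT(R+f).\label{eq:r4}
\end{align}
Taking $R=Q$ and $R=P$, this turns $P+f\pre Q+f$ into $P\rpre Q$.

For \eqref{eq:r1}, $R$ and $R+f$ have the same transitions with labels in
$\Act$, and refuse the same subsets of $A$.

For \eqref{eq:r2}, if $R$ is stable use (F1), (F2) and (F4). If not, the last
rule would have to be (F3), which leads to a process that never performs $f$.

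For \eqref{eq:r3}, $R+f$ does not refuse $\{f\}$. So the right-hand side holds
iff some $\tau$-successor of $R$ has the trace $\{f\}\top$, or equivalently, by
Lemma~\ref{lem:basic}(e), the trace $\emptyset\top$. This says that $R$ is
unstable and $\emptyset\top\in\FT(R)$.

For \eqref{eq:r4}, both sides imply that $R$ is stable, by \eqref{eq:r2}, so
assume that it is. As $R+f$ does not refuse $X^+$, Lemma~\ref{lem:basic}(b)
gives $X^+\rho\notin\FT(R+f)$. Hence (F5) is the only rule that can derive
$XX^+\rho$ for $R+f$. It does so iff $R$ refuses $X$ and $R\goes{\rt}R'$ for
some $R'$ with $XX^+\rho\in\FT(R')$. By Lemma~\ref{lem:basic}(e) and (c), the
last condition is equivalent to $X\rho\in\FT(R')$.
\end{proof}

\begin{theorem}\label{thm:rooted}
$\rpre$ is a precongruence for the operators of \CCSP, and for countable sums.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:root} it suffices to compare the two composed processes
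under $\pre$, after adding the summand $f$ to each. For sums this is
Lemma~\ref{lem:choice}. For action prefixing it is Theorem~\ref{thm:guarded},
as $\alpha.P+f$ is a guarded sum. For the static operators one has
\begin{align*}
(P\spar{S}R)+f &\;\sim\; (P+f)\spar{S\cup\{f\}}(R+f),\\
\tau_I(P)+f &\;\sim\; \tau_I(P+f),\\
\Rn(P)+f &\;\sim\; \bigl(\Rn\cup\{(f,f)\}\bigr)(P+f).
\end{align*}
In each line both sides can initially perform $f$, reaching a state without
transitions, and their other initial transitions correspond. After any of
these, some argument on the right has lost its summand $f$. From then on $f$ is
impossible on both sides, and the remaining transitions again correspond. The
right-hand sides are monotone in $P+f$ and $R+f$ by Theorem~\ref{thm:static},
so Proposition~\ref{pr:root} and Lemma~\ref{lem:basic}(d) complete the proof.
\end{proof}

\section{The coarsest precongruence respecting safety properties}
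\label{sec:coarsest}

Fix $b\in A$. A process has the \emph{canonical safety property} $\safe$ if the
action $b$ occurs in none of its failure traces. A preorder $\sqsubseteq$
\emph{respects} a property if, whenever $P\sqsubseteq Q$ and $P$ has the
property, $Q$ has it too.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}\itemsep0pt
\item[(a)] On the processes of \CCSP, as well as on those of \CCSPg, $\pre$ is
  the coarsest precongruence for the static operators that respects $\safe$.
\item[(b)] On \CCSPg{} processes, $\pre$ is the coarsest precongruence for all
  operators of \CCSPg{} that respects $\safe$.
\item[(c)] On \CCSP{} processes, $\rpre$ is the coarsest precongruence for all
  operators of \CCSP{} that respects $\safe$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both preorders respect $\safe$ by definition, and they are precongruences as
stated by Theorems~\ref{thm:static}, \ref{thm:guarded} and~\ref{thm:rooted}.
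Conversely, let $\sqsubseteq$ be a precongruence for the static operators that
respects $\safe$, and let $P\sqsubseteq Q$.

Put $B:=A\setminus\{b\}$. Since $A$ is infinite there is a bijection
$h:A\to B$, which I also use as a renaming operator. Let $T^h_\sigma$ be
$T_\sigma$ with each $a\in A$ replaced by $h(a)$, and $\omega$ by $b$. Consider
the context
\[
\mathcal{C}_\sigma[\,\_\,]:=\tau_B\bigl(T^h_\sigma\spar{B}h(\,\_\,)\bigr).
\]
For each $R$, the LTS of $\mathcal{C}_\sigma[R]$ is that of
$T_\sigma\bowtie R$, with $b$ written for $\omega$. So by
Proposition~\ref{pr:tests}, $\mathcal{C}_\sigma[R]$ has the property $\safe$
iff $\sigma\notin\FT(R)$. As
$\mathcal{C}_\sigma[P]\sqsubseteq\mathcal{C}_\sigma[Q]$, it follows that
$\sigma\notin\FT(P)$ implies $\sigma\notin\FT(Q)$. Hence $P\pre Q$, which
proves (a) and (b).

If $\sqsubseteq$ is moreover a precongruence for $+$, then
$h(P)+b\sqsubseteq h(Q)+b$, and thus $h(P)+b\pre h(Q)+b$ by (a). These two
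processes are $P+f$ and $Q+f$, relabelled along the bijection
$A\uplus\{f\}\to A$ that extends $h$ by $f\mapsto b$. So $P+f\pre Q+f$, and
Proposition~\ref{pr:root} yields $P\rpre Q$. This proves (c).
\end{proof}

\subsection*{General safety properties and trace equivalence}

A general \emph{safety property} requires that $\FT(P)$ be disjoint from a
given set of failure traces. The \emph{traces} of $P$ are obtained from its
failure traces by erasing all sets, and two processes are \emph{trace
equivalent} if they have the same traces. A \emph{congruence} is a symmetric
precongruence.

\begin{corollary}\mbox{}
\begin{enumerate}\itemsep0pt
\item[(a)] Theorem~\ref{thm:main} also holds with all safety properties in
  place of $\safe$.
\item[(b)] The coarsest congruence included in trace equivalence is $\eqv$ for
  \CCSPg, and $\reqv$ for \CCSP.
\item[(c)] For \CCSP, $\rpre$ is the coarsest precongruence included in $\pre$,
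  and $\reqv$ is the coarsest congruence included in $\eqv$.
\end{enumerate}
\end{corollary}

\begin{proof}
By definition $\pre$ and $\rpre$ respect all safety properties, and their
kernels are included in trace equivalence. The kernel of a precongruence is a
congruence. So the relations named have the required properties. Any other
relation with these properties is a precongruence respecting $\safe$. By
Theorem~\ref{thm:main} it is included in the relevant preorder, and if it is
symmetric, in the kernel of that preorder.
\end{proof}

\section{Conclusion}

This paper reproved the full abstraction results of \cite{vG21}, for preorders
and equivalences, rooted and unrooted, together with their characterisation by
may testing. As there, no assumption is made on branching, divergence or the
guardedness of recursion, and processes may use the whole alphabet.

The saving comes from reversing the order of the argument. In \cite{vG21} each
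operator is analysed on failure traces, and testing comes last. Here only the
closed composition of a process with a test is analysed, after which a static
operator costs no more than an isomorphism of transition systems. The price is
that this route does not produce the explicit formulas of \cite{vG21} for the
failure traces of composed processes. They are not needed for full abstraction,
but remain of value as a denotational semantics. The congruence property for
recursion, which \cite{vG21} leaves for future work, is not addressed here
either.

\end{document}
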